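\documentclass[10pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}{Problem}

\def\R{\mathbb{R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}

\begin{document}

\begin{center}
{\large \bf Success probability for a neutral invader in the line model:\\
a short proof by rotating the fitness landscape}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\sc Abstract:} \\[1ex]
We consider a single mutant invading a line of $N$ sites, at each of which
the mutant and normal fitnesses are independent fair choices of
$1 \pm \delta$. Farhang-Sardroodi, Komarova, Michelen and Pemantle found the
asymptotics of the fixation probability when $\delta \sqrt{N} \to c$. We give
a short, self-contained proof of their theorem. Summed over the $N$ rotations
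of the landscape, the fixation probabilities telescope, up to a factor
$1 + O(\delta)$, to an explicit function of one binomial variable. The
ordinary central limit theorem then applies. Because the error does not depend
on $N$, the same estimate gives their result for larger $\delta$ and leads to
a proof of their conjecture about that regime.

\section{Introduction}

A mutant that is no fitter than the resident type on average may still profit
from variation in fitness between locations. This effect was studied for
Moran-type models with random landscapes in~\cite{FDNKK,FDKK}; see~\cite{NKSEC}
for a recent account of selection in heterogeneous environments. Rigorous
asymptotics were obtained by Farhang-Sardroodi, Komarova, Michelen and
Pemantle~\cite{FKMP} for a line of $N$ sites with fitness fluctuations of size
$\delta$. Their main theorem says that if $\delta \sqrt{N} \to c > 0$, then
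the fixation probability is asymptotic to $g(c)/N$, where $g(c) > 1$ is the
mean reciprocal of an exponential functional of Brownian motion.

The proof in~\cite{FKMP} treats the fixation probability as a functional of a
whole random path. It applies Donsker's theorem, proves a tail bound for the
functional in order to pass to expectations, and analyzes the limit with a
formula quoted from Matsumoto and Yor~\cite[Proposition~5.9]{MY}. A separate
and longer argument, based on the Koml\'os--Major--Tusn\'ady coupling, reaches
$\delta = o((\log N)^{-\eps})$.

In this paper we remove the path from the problem before taking any limit. A
telescoping sum shows that only the endpoint of the path matters, up to a
factor $1 + O(\delta)$. No invariance principle, tail bound or coupling is
needed, and no formula for Brownian functionals is quoted.

Rotating the increments of a path is an old device. Donati-Martin, Matsumoto
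and Yor~\cite{DMY} found that $\E (\int_0^1 e^{\alpha b_s} ds)^{-1} = 1$ for a
standard Brownian bridge $b$ and every $\alpha$. Chaumont, Hobson and
Yor~\cite{CHY} derived this and related identities from cyclic
exchangeability; see also~\cite{Hobson}. Our Lemma~\ref{lem:BM} is an
integrated form of the formula in~\cite{MY}, and its proof is an argument of
this kind, for which we claim no novelty. Rotations also appear
in~\cite[Theorem~4]{FKMP}, but only for landscapes in which the two types have
equal total fitness. What we add is Lemma~\ref{lem:rot}, a discrete identity
valid for every landscape, and the observation that it yields the asymptotics
directly.

\section{Model formulation and results}

The model is that of~\cite{FKMP}. Let $N \geq 2$ and $0 < \delta < 1$, and let
$\eps_1, \eps_1', \ldots, \eps_N, \eps_N'$ be independent fair signs. Site
$k \in \{1, \ldots, N\}$ has mutant fitness $\mu_k := 1 + \delta \eps_k$ and
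normal fitness $\nu_k := 1 + \delta \eps_k'$. Put
$$\beta_k := \frac{\mu_k}{\mu_k + \nu_k} \, .$$
Initially site $1$ is the only mutant. At rate $1$ each site tries to impose
its type on each of its neighbors on the line. An attempt on site $k$ succeeds
with probability $\beta_k$ if it comes from a mutant, and with probability
$1 - \beta_k$ otherwise.

The mutants always occupy an initial segment $\{1, \ldots, k\}$. For
$0 < k < N$, its length increases at rate $\beta_{k+1}$ and decreases at rate
$1 - \beta_k$. Let $G(\delta)$ be the event that the length reaches $N$ before
$0$, and let $\P_N (G(\delta))$ be its probability, averaged over the
landscape. The result we reprove is the following.

\begin{theorem}[{\cite[Theorem~1]{FKMP}}] \label{th:main}
Let $c > 0$. If $N \to \infty$ and $\delta \sqrt{N} \to c$, then
$$N \P_N (G(\delta)) \to g(c) :=
\E \left[ \frac{1}{\int_0^1 \exp (\sqrt{2}\, c B_s) \, ds} \right] ,$$
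where $B$ is a standard Brownian motion. On $(0,\infty)$ the function $g$ is
continuous and strictly increasing, and
$$g(c) - 1 \sim \frac{c^2}{6} \quad \mbox{as } c \downarrow 0 \, , \qquad
g(c) \sim \frac{c}{\sqrt{\pi}} \quad \mbox{as } c \to \infty \, .$$
\end{theorem}

We deduce it from an inequality that holds for all $N$ and $\delta$. Define
\begin{equation} \label{eq:S}
\delta' := \log \frac{1+\delta}{1-\delta} \, , \qquad
S := \sum_{k=1}^N \log \frac{\nu_k}{\mu_k}
= \frac{\delta'}{2} \sum_{k=1}^N (\eps_k' - \eps_k) \, ,
\end{equation}
so that $2S/\delta'$ is a sum of $2N$ independent fair signs. Define also
$$\phi (x) := \frac{x}{e^x - 1} \, , \qquad
\psi (x) := \phi (x) + \frac{x}{2} = \frac{x}{2} \coth \frac{x}{2} \, ,
\qquad \phi (0) = \psi (0) = 1 \, .$$
Since $1/\phi (x) = \int_0^1 e^{xu} du$, the function $\phi$ is smooth,
positive and decreasing. Since $\psi$ is even, we have
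$\psi (x) = \phi (|x|) + |x|/2$, and therefore
\begin{equation} \label{eq:psi}
\frac{|x|}{2} \leq \psi (x) \leq \frac{|x|}{2} + 1 \, .
\end{equation}

\begin{theorem}[reduction to the endpoint] \label{th:compare}
For all $N \geq 2$ and $0 < \delta < 1$,
$$\frac{2\delta}{\delta'} \cdot \frac{\E \psi (S)}{1 + \delta}
\; \leq \; N \P_N (G(\delta)) \; \leq \;
\frac{2\delta}{\delta'} \cdot \frac{\E \psi (S)}{1 - \delta} \, .$$
\end{theorem}

As $\delta \to 0$ we have $\delta' \sim 2 \delta$, so
$N \P_N (G(\delta)) \sim \E \psi (S)$ uniformly in $N$. This uniformity gives
more than Theorem~\ref{th:main}. Part~(i) of the next result is Theorem~2
of~\cite{FKMP} without the hypothesis $\delta (\log N)^\eps \to 0$, and the
two parts together prove Conjecture~3 of that paper.

\begin{theorem}[larger fluctuations] \label{th:large}
{\rm (i)} If $\delta \to 0$ and $\delta \sqrt{N} \to \infty$, then
$\P_N (G(\delta)) \sim \delta / \sqrt{\pi N}$.

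{\rm (ii)} There are absolute constants $C_1, C_2 > 0$ such that, whenever
$N^{-1/2} \leq \delta < 1$,
$$C_1 \, \delta N^{-1/2} \leq \P_N (G(\delta)) \leq C_2 \, \delta N^{-1/2} \, .$$
\end{theorem}

Section~\ref{sec:rot} proves Theorem~\ref{th:compare}.
Section~\ref{sec:brownian} repeats the computation in continuous time to
evaluate $g$, and Section~\ref{sec:proof} combines the two to prove
Theorem~\ref{th:main}. Theorem~\ref{th:large}, which is not needed for the
main theorem, is proved in Section~\ref{sec:large}. We close with two
questions.

\section{A rotation identity} \label{sec:rot}

Extend the landscape periodically by $\beta_{k+N} := \beta_k$, and set
$$X_k := \log \frac{1 - \beta_k}{\beta_{k+1}} \, , \qquad
S_k := X_1 + \cdots + X_k \, , \qquad S_0 := 0 \, .$$
Both $\beta_k$ and $1 - \beta_k$ lie between $(1-\delta)/2$ and
$(1+\delta)/2$, so $|X_k| \leq \delta'$. The sum of the $X_k$ over a period is
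$\sum_{k=1}^N \log ((1-\beta_k)/\beta_k) = S$, so $S_{k+N} = S_k + S$. For
$k \geq 0$ let
$$A_k := \sum_{j=k}^{k+N-1} e^{S_j} \, , \qquad
\rho_k := \frac{e^{S_k}}{A_k} \, , \qquad
D_k := \log \frac{A_{k+1}}{A_k} \, .$$
By the classical gambler's ruin formula, $\rho_k$ is the fixation probability
in the landscape rotated by $k$ sites. We include the argument.

\begin{prop} \label{pr:ruin}
For every $k \geq 0$ we have $\E \rho_k = \P_N (G(\delta))$.
\end{prop}

\begin{proof}
Fix the landscape, and let $h(j)$ be the probability of fixation from $j$
mutants. For $0 < j < N$, conditioning on the first jump gives
$h(j+1) - h(j) = e^{X_j} (h(j) - h(j-1))$. As $h(0) = 0$, it follows that
$h(j+1) - h(j) = e^{S_j} h(1)$ for $0 \leq j < N$. Summing over $j$ gives
$1 = A_0 h(1)$, that is, $h(1) = \rho_0$. Finally,
$\rho_k = 1 / \sum_{j=0}^{N-1} e^{S_{k+j} - S_k}$ is the same function of
$(\beta_{k+1}, \ldots, \beta_{k+N})$ as $\rho_0$ is of
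$(\beta_1, \ldots, \beta_N)$, and these two vectors have the same law.
\end{proof}

\begin{lemma} \label{lem:rot}
For every landscape, $|D_k| \leq \delta'$ for all $k$, and
\begin{equation} \label{eq:rot}
\sum_{k=0}^{N-1} \rho_k \, \phi (D_k) = \phi (S) \, .
\end{equation}
\end{lemma}

\begin{proof}
The sum $A_{k+1}$ is obtained from $A_k$ by multiplying each term $e^{S_j}$ by
$e^{X_{j+1}} \in [e^{-\delta'}, e^{\delta'}]$. Hence $|D_k| \leq \delta'$.

It is also obtained by deleting the term $e^{S_k}$ and adding
$e^{S_{k+N}} = e^S e^{S_k}$. Hence $e^{D_k} - 1 = (e^S - 1) \rho_k$, and
multiplying by $\phi (D_k)$ gives
$$(e^S - 1) \, \rho_k \, \phi (D_k) = D_k \, .$$
The right side telescopes: $D_0 + \cdots + D_{N-1} = \log (A_N / A_0) = S$.
This proves~\eqref{eq:rot} when $S \neq 0$. When $S = 0$, every $A_k$ equals
$A_0$ and every $D_k$ vanishes, so both sides of~\eqref{eq:rot} equal $1$.
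\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:compare}]
Since $\phi$ is decreasing, $\phi (\delta') \leq \phi (D_k) \leq
\phi (-\delta')$. Inserting these bounds in~\eqref{eq:rot} and taking
expectations with Proposition~\ref{pr:ruin}, we get
$$\phi (\delta') \, N \P_N (G(\delta)) \leq \E \phi (S)
\leq \phi (-\delta') \, N \P_N (G(\delta)) \, .$$
Here $\phi (\pm \delta') = (1 \mp \delta) \delta' / (2\delta)$, and
$\E \phi (S) = \E \psi (S)$ because $\E S = 0$.
\end{proof}

\section{Evaluation of the Brownian integral} \label{sec:brownian}

In continuous time the same computation has no error term. From now on, $Z$
denotes a standard normal variable.

\begin{lemma} \label{lem:BM}
For every $c > 0$ we have $g(c) = \E \psi (\sqrt{2}\, c Z)$.
\end{lemma}

\begin{proof}
For $0 \leq t \leq 1$ put $W_t := \sqrt{2}\, c B_t$ and
$W_{1+t} := W_1 + W_t$, and let $A(t) := \int_t^{t+1} e^{W_u} du$. For fixed
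$t$, the path $(W_{t+u} - W_t)_{0 \leq u \leq 1}$ follows the increments of
$W$ on $[t,1]$ and then those on $[0,t]$. These are independent Brownian
pieces, so the path has the law of $(W_u)_{0 \leq u \leq 1}$. Thus
$\E [e^{W_t} / A(t)] = g(c)$ for every $t \in [0,1]$.

On the other hand, $A'(t) = (e^{W_1} - 1) e^{W_t}$ and
$A(1) = e^{W_1} A(0)$. Almost surely $W_1 \neq 0$, and then
$$\int_0^1 \frac{e^{W_t}}{A(t)} \, dt
= \frac{\log A(1) - \log A(0)}{e^{W_1} - 1} = \phi (W_1) \, .$$
Tonelli's theorem gives $g(c) = \E \phi (W_1)$, which equals $\E \psi (W_1)$
because $\E W_1 = 0$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}} \label{sec:proof}

Suppose that $\delta \sqrt{N} \to c$. By~\eqref{eq:S},
$\E S^2 = N (\delta')^2 / 2 \to 2c^2$, and by the central limit theorem for
fair signs, $S$ converges in law to $\sqrt{2}\, c Z$. The function $\psi$ is
continuous and, by~\eqref{eq:psi}, $\psi (S)$ is bounded in $L^2$, so its mean
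converges as well. Theorem~\ref{th:compare} and Lemma~\ref{lem:BM} now give
$$N \P_N (G(\delta)) \sim \E \psi (S) \to \E \psi (\sqrt{2}\, c Z) = g(c) \, .$$

The properties of $g$ are read off from Lemma~\ref{lem:BM}. Continuity follows
from~\eqref{eq:psi} and dominated convergence. Strict monotonicity holds
because $\psi$ is even and
$$\psi' (x) = \frac{\sinh x - x}{4 \sinh^2 (x/2)} > 0 \qquad (x > 0) \, .$$
Next, $|\psi (x) - 1 - x^2/12| \leq C x^4$ on all of $\R$, by Taylor's theorem
for $|x| \leq 1$ and by~\eqref{eq:psi} for $|x| > 1$. Hence
$g(c) = 1 + c^2/6 + O(c^4)$. Finally, \eqref{eq:psi} and
$\E |Z| = \sqrt{2/\pi}$ give
$$\frac{c}{\sqrt{\pi}} \leq g(c) \leq \frac{c}{\sqrt{\pi}} + 1 \, ,$$
so $g(c) \sim c / \sqrt{\pi}$ as $c \to \infty$. \qed

\section{Proof of Theorem~\ref{th:large}} \label{sec:large}

Let $u_n := 4^{-n} \binom{2n}{n}$, so that $u_n \sim (\pi n)^{-1/2}$ by
Stirling's formula. The variable $N + S/\delta'$ is binomial with parameters
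$2N$ and $1/2$. Summing the identity
$(j - N) \binom{2N}{j} = N \binom{2N-1}{j-1} - N \binom{2N-1}{j}$ over $j > N$
gives de Moivre's formula $\E |S| = \delta' N u_N$. Combining this with
Theorem~\ref{th:compare}, \eqref{eq:psi} and $2\delta \leq \delta'$, we obtain
\begin{equation} \label{eq:explicit}
\frac{\delta u_N}{1 + \delta} \leq \P_N (G(\delta))
\leq \frac{\delta u_N + 1/N}{1 - \delta} \, .
\end{equation}
If $\delta \sqrt{N} \to \infty$ then $1/N = o(\delta u_N)$, which proves~(i).
If $\delta \geq N^{-1/2}$ then $1/N \leq \delta N^{-1/2}$,
so~\eqref{eq:explicit} also proves the lower bound in~(ii), and the upper
bound when $\delta \leq 1/2$.

It remains to show that $\P_N (G(\delta)) = O(N^{-1/2})$ uniformly for
$\delta > 1/2$. Let $n := N - 2$, let
$V_i := \frac12 \sum_{j=2}^{i+1} (\eps_j' - \eps_j)$ for $0 \leq i \leq n$,
and let $M := \max_i V_i \geq 0$. For $1 \leq k \leq N-1$,
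$$e^{S_k} = \frac{1 - \beta_1}{\beta_{k+1}} \prod_{j=2}^k \frac{\nu_j}{\mu_j}
\geq e^{\delta' (V_{k-1} - 1)} \, .$$
Since $\delta' > \log 3$, it follows that
$\rho_0 \leq \min \{ 1, e^{-\delta' (M-1)} \} \leq 3^{1-M}$. The walk $V$ is
symmetric with steps in $\{-1, 0, 1\}$, and $n + V_n$ is binomial with
parameters $2n$ and $1/2$. By the reflection principle, for $m \geq 0$,
$$\P (M = m) = \P (V_n = m) + \P (V_n = m+1) \leq 2 u_n \, .$$
Therefore $\P_N (G(\delta)) = \E \rho_0 \leq 2 u_n \sum_{m \geq 0} 3^{1-m}
= 9 u_{N-2} = O(N^{-1/2})$. \qed

\section{Further questions}

For fixed $\delta$, the bounds~\eqref{eq:explicit} place every limit point of
$\sqrt{\pi N} \, \P_N (G(\delta))$ between $\delta / (1+\delta)$ and
$\delta / (1-\delta)$. Asymptotics of order $N^{-1/2}$ in a fixed random
environment are classical for the related problem of survival of a critical
branching process~\cite{Kozlov}.

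\begin{problem}
Evaluate $\lim_{N \to \infty} \sqrt{N} \, \P_N (G(\delta))$ in closed form for
fixed $\delta$.
\end{problem}

Although we rotate the landscape, the dynamics above take place on the line.
The circle model, raised in~\cite{FKMP}, has two moving boundaries, and
Proposition~\ref{pr:ruin} does not apply to it.

\begin{problem}
Is there an analogue of Theorem~\ref{th:compare} for the circle?
\end{problem}

\end{document}
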